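\documentclass[10pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=26truemm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\wt}{wt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theor1}{Theorem 1}
\newtheorem*{theor2}{Theorem 2}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Crystal strings and convex-geometric Demazure operators]{Symmetry of crystal strings and convex-geometric Demazure operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Fujita proved that a Nakashima-Zelevinsky polytope which is a parapolytope has integral vertices, and can be built from one point by Kiritchenko's Demazure operators. We give a short proof of this theorem, based on the fact that the weights along a string of a crystal are symmetric. The proof needs no Demazure crystals, no characters and no limiting argument. It also yields Fujita's theorem on Minkowski sums of these polytopes.
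\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The polyhedral realization of Nakashima and Zelevinsky \cite{Nak1, NZ} encodes the elements of a highest weight crystal as integer vectors. Fujita and Naito \cite{FN} showed that these vectors are exactly the lattice points of a rational polytope, which is, up to sign, a Newton-Okounkov body of the flag variety. Kiritchenko \cite{Kir} attached polytopes to representations in another way: she starts from a point and applies convex-geometric analogues of the Demazure operators. Fujita \cite{Fuj} proved that the two constructions agree under a natural hypothesis. The aim of this paper is to give a simpler proof of that result.

Let $\mathfrak{g}$ be a complex semisimple Lie algebra with simple roots $\alpha_i$ and simple coroots $h_i$, $i \in I$, and let $P_+$ be its set of dominant integral weights. Choose a reduced word $\bi = (i_1, \ldots, i_N)$ for the longest element $w_0$ of the Weyl group. For $\lambda \in P_+$, it determines an embedding $\Psi_\bi \colon \B(\lambda) \hookrightarrow \Z^N$ of the crystal basis, and the Nakashima-Zelevinsky polytope $\Delta_\bi(\lambda) \subset \R^N$. It also determines a class of polytopes called parapolytopes, and Demazure operators $D_{i_k}^{(k)}$. The definitions are recalled in Sections 2 and 3. If the letter $i$ occurs $d_i$ times in $\bi$, then we define numbers $\hat\lambda_i$ by $\lambda = \sum_{i \in I} \hat\lambda_i d_i \alpha_i$. Writing $b_{w_0\lambda}$ for the lowest weight element of $\B(\lambda)$, we put
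\begin{equation}\label{eq:points}
\hat\lambda \coloneqq (\hat\lambda_{i_1}, \ldots, \hat\lambda_{i_N}), \qquad \mathbf{x}_\lambda \coloneqq \Psi_\bi(b_{w_0\lambda}), \qquad \mathbf{a}_\lambda \coloneqq \hat\lambda - \mathbf{x}_\lambda.
\end{equation}
We reprove the following two theorems, for all $\mathfrak{g}$ and $\bi$.

\begin{theor1}[{\cite[Theorem 4.1]{Fuj}; Theorem \ref{t:main} below}]
If $\Delta_\bi(\lambda)$ is a parapolytope, then
\begin{enumerate}
\item[{\rm (1)}] all vertices of $\Delta_\bi(\lambda)$ lie in $\Z^N$;
\item[{\rm (2)}] $D_{i_N}^{(N)} \cdots D_{i_1}^{(1)}(\mathbf{a}_\lambda)$ is well-defined;
\item[{\rm (3)}] $D_{i_N}^{(N)} \cdots D_{i_1}^{(1)}(\mathbf{a}_\lambda) = \hat\lambda - \Delta_\bi(\lambda)$.
\end{enumerate}
\end{theor1}

\begin{theor2}[{\cite[Theorem 4.10]{Fuj}; Theorem \ref{t:sum} below}]
If $\Delta_\bi(\lambda)$, $\Delta_\bi(\mu)$ and $\Delta_\bi(\lambda+\mu)$ are parapolytopes, then $\Psi_\bi(\B(\lambda+\mu)) = \Psi_\bi(\B(\lambda)) + \Psi_\bi(\B(\mu))$ and $\Delta_\bi(\lambda+\mu) = \Delta_\bi(\lambda) + \Delta_\bi(\mu)$.
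\end{theor2}

The hypotheses hold for all dominant weights and suitable words in types $A$, $B$, $C$, $D$ and $G_2$; see \cite[Sect.\ 4.1]{Fuj}. For Gelfand-Zetlin polytopes, the construction by Demazure operators goes back to \cite{Kir}.

The idea of our proof is as follows. Fixing the last $N-k$ coordinates at their values on $\mathbf{x}_\lambda$ cuts out a face $F_k$ of $\Delta_\bi(\lambda)$. Let $i = i_k$. The tensor product rule shows directly that the lattice points of $F_k$ form a union of $i$-strings, each ending in $F_{k-1}$. Consequently, if a slice of $F_k$ along the coordinates with letter $i$ is a box, then its top corner lies in $F_{k-1}$, and $\langle \wt, h_i \rangle$ takes opposite values at its top and bottom corners. The latter condition is just the equation defining $D_i^{(k)}$, which gives (2) and (3). It also singles out the bottom corner among all points of the box, and it is preserved by convex combinations. This gives (1).

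The only earlier proof that we know is the one in \cite{Fuj}. There the lattice points of $F_k$ are identified with an opposite Demazure crystal. Kashiwara's string property \cite{Kas2} gives a character identity on each slice, and the edge lengths of the boxes are extracted from it by means of \cite[Proposition 6.3]{KST} and a separate positivity lemma. Part (1) is then deduced from Minkowski additivity, and parts (2), (3) from part (1) and a continuity argument. None of these steps is needed here. We use only the results that set up $\Psi_\bi$ and $\Delta_\bi(\lambda)$, and the most basic properties of $\B(\lambda)$.

Some ideas are taken from earlier work. The chain of faces $F_k$ comes from \cite{Fuj}, and from \cite{Kir} in type $A$. The plan of decomposing the top corner of a box first, and then showing that the bottom corner decomposes accordingly, is that of \cite[Lemma 4.7]{Fuj}. The $\mathfrak{sl}_2$-symmetry of the slices of the whole polytope is used in \cite[Sect.\ 5]{Fuj}, after the main theorem, to describe their crystal structure. Our point is that the same symmetry is available at once on each face $F_k$, where it proves the theorem.

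Section 2 recalls the Demazure operators. Section 3 recalls polyhedral realizations and establishes the symmetry of $F_k$, with no hypothesis on $\Delta_\bi(\lambda)$. Both theorems are proved in Section 4.

\section{Convex-geometric Demazure operators}

The word $\bi$ is fixed throughout, and $c_{i,j} \coloneqq \langle \alpha_j, h_i \rangle$. Let $\be_1, \ldots, \be_N$ be the standard basis of $\R^N$, and let $\R^{d_i} \subset \R^N$ be the span of those $\be_s$ with $i_s = i$. An \emph{$i$-fiber} of a set $X \subset \R^N$ is a nonempty intersection of $X$ with a translate of $\R^{d_i}$. We order $\R^N$ coordinatewise. For $u \le v$, the set $[u, v] \coloneqq \{a \in \R^N \mid u \le a \le v\}$ is called a \emph{box}.

\begin{defi}[{\cite[Definition 2]{Kir}}]
A \emph{parapolytope} is a convex polytope in $\R^N$ whose $i$-fibers are boxes for every $i \in I$.
\end{defi}

This class is clearly preserved by the maps $a \mapsto c - a$ for $c \in \R^N$, and by passing to a nonempty slice on which some coordinates are fixed.

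\begin{defi}[{\cite[Sect.\ 2.3]{Kir}, in the form of \cite[Sect.\ 2]{Fuj}}]\label{d:operator}
Let $i = i_k$, and let $P$ be a parapolytope on which the $k$-th coordinate is constant. For an $i$-fiber $[p, q]$ of $P$, put
\[t \coloneqq -\sum_{s;\ i_s \neq i} c_{i, i_s} p_s - \sum_{s;\ i_s = i} (p_s + q_s).\]
The function $D_i^{(k)}(P) \colon \R^N \to \R$ is given on $p + \R^{d_i}$ by
\[\mathbb{I}_{[p,\, q + t\be_k]} \quad \text{if } t \ge 0, \qquad -\mathbb{I}_{[p + t\be_k,\, q]} + \mathbb{I}_{[p, q]} + \mathbb{I}_{[p, q] + t\be_k} \quad \text{if } t < 0,\]
where $\mathbb{I}$ denotes the characteristic function. It vanishes on the translates of $\R^{d_i}$ that miss $P$. When this function is $\mathbb{I}_Q$ for a convex polytope $Q$, we identify it with $Q$.
\end{defi}

A composite of these operators is \emph{well-defined} on a point if, at each step, the input satisfies the conditions on $P$ above and the output is a convex polytope. Set $\pi(a) \coloneqq \sum_{s=1}^N a_s \alpha_{i_s}$ for $a \in \R^N$. Since $c_{i,i} = 2$, and $p_s = q_s$ for $i_s \neq i$, the number $t$ can be written as
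\begin{equation}\label{eq:t}
t = -\tfrac{1}{2} \langle \pi(p) + \pi(q), h_i \rangle.
\end{equation}

\section{Polyhedral realizations and crystal strings}

For $\lambda \in P_+$, the crystal basis $\B(\lambda)$ is a finite set with maps $\wt$, $\varphi_i$ and operators $\tilde f_i$. We need two of its standard properties (see \cite{Kas1}).
\begin{enumerate}
\item[(i)] For each $i \in I$, the set $\B(\lambda)$ is a disjoint union of \emph{$i$-strings} $b, \tilde f_i b, \ldots, \tilde f_i^{\,n} b$. Along such a string, $\varphi_i$ takes the values $n, n-1, \ldots, 0$, and $\langle \wt, h_i \rangle$ takes the values $n, n-2, \ldots, -n$.
\item[(ii)] The element $b_{w_0\lambda}$ has weight $w_0\lambda$, and it is the unique element at which all $\varphi_i$ vanish.
\end{enumerate}

The Kashiwara embedding (\cite[Theorem 3.2]{Nak1}, \cite[Proposition 3.1]{Nak2}) is a strict embedding of $\B(\lambda)$ into a tensor product of crystals. In particular, it preserves $\wt$ and $\varphi_i$, and commutes with $\tilde f_i$. It has the form
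\[b \mapsto z \otimes (a_1)_{i_1} \otimes \cdots \otimes (a_N)_{i_N} \otimes r_\lambda,\]
and $\Psi_\bi(b) \coloneqq (a_1, \ldots, a_N) \in \Z^N$. The first factor $z = (\ldots, 0, 0)$ has weight zero and is the same for all $b$. The other factors satisfy
\begin{align*}
&\wt((n)_j) = -n\alpha_j, \quad \varphi_j((n)_j) = -n, \quad \tilde f_j (n)_j = (n+1)_j, \quad \varphi_i((n)_j) = -\infty \ \text{ for } i \neq j,\\
&\wt(r_\lambda) = \lambda, \quad \varphi_i(r_\lambda) = 0, \quad \tilde f_i r_\lambda = 0.
\end{align*}
From now on we identify $\B(\lambda)$ with $\Psi_\bi(\B(\lambda)) \subset \Z^N$, so that $\wt(a) = \lambda - \pi(a)$. Define affine functions on $\R^N$ by
\[H_i(a) = H_i^\lambda(a) \coloneqq \langle \lambda - \pi(a), h_i \rangle, \qquad \tau_l(a) \coloneqq \langle \lambda, h_{i_l} \rangle - a_l - \sum_{s > l} c_{i_l, i_s} a_s\]
for $i \in I$ and $1 \le l \le N$. The $\tau_l$ are familiar from the inequalities for string polytopes \cite{Lit}.

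The tensor product rule \cite[Sect.\ 1.3]{Kas2} says that $\varphi_i(b_0 \otimes \cdots \otimes b_m)$ is the maximum over $l$ of $\varphi_i(b_l) + \sum_{s > l} \langle \wt(b_s), h_i \rangle$, and that $\tilde f_i$ acts on the last factor attaining this maximum. For the factor $(a_l)_{i_l}$ with $i_l = i$, the quantity being maximized is $\tau_l(a)$. If $\varphi_i(a) > 0$, then $\tilde f_i a$ again lies in $\B(\lambda)$, so $\tilde f_i$ acts neither on $z$ nor on $r_\lambda$. Hence every $a \in \B(\lambda)$ satisfies
\begin{align}
&\tau_l(a) \le \varphi_{i_l}(a) \ \text{ for all } l; \label{eq:rule1}\\
&\text{if } \varphi_i(a) > 0, \text{ then } \tilde f_i a = a + \be_l \text{ for some } l \text{ with } i_l = i \text{ and } \tau_l(a) = \varphi_i(a). \label{eq:rule2}
\end{align}

The \emph{Nakashima-Zelevinsky polytope} $\Delta_\bi(\lambda)$ consists of those $a \in \R^N$ for which $(1, a)$ lies in the closed cone generated by the sets $\{m\} \times \B(m\lambda)$, $m \in \Z_{>0}$. The following basic fact, which is also the starting point of \cite{Fuj}, holds for all $\bi$ and $\lambda$.

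\begin{prop}[{\cite[Corollaries 2.18 (2), 2.20 and 4.3]{FN}}]\label{p:FN}
The set $\Delta_\bi(\lambda)$ is a rational convex polytope, and $m\Delta_\bi(\lambda) \cap \Z^N = \B(m\lambda)$ for all $m \in \Z_{>0}$.
\end{prop}

Write $\mathbf{x}_\lambda = (x_1, \ldots, x_N)$. Part (1) of the next lemma is a case of \cite[Theorem 4.1]{Nak2}; we give a direct proof.

\begin{lem}\label{l:lowest}
Let $\lambda, \mu \in P_+$.
\begin{enumerate}
\item[{\rm (1)}] We have $\tau_l(\mathbf{x}_\lambda) = 0$ for all $l$, and $\mathbf{x}_{\lambda + \mu} = \mathbf{x}_\lambda + \mathbf{x}_\mu$.
\item[{\rm (2)}] Every $a \in \Delta_\bi(\lambda)$ satisfies $a \le \mathbf{x}_\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $\gamma_l \coloneqq \lambda - \sum_{s \ge l} x_s \alpha_{i_s}$. Then $\gamma_1 = w_0\lambda$, $\gamma_{N+1} = \lambda$, and $\gamma_l = s_{i_l}\gamma_{l+1} + \tau_l(\mathbf{x}_\lambda)\alpha_{i_l}$, where $s_i$ is the simple reflection. Iterating, we obtain
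\[w_0\lambda = w_0\lambda + \sum_{l=1}^N \tau_l(\mathbf{x}_\lambda)\, s_{i_1} \cdots s_{i_{l-1}} \alpha_{i_l}.\]
The roots in this sum are positive because $\bi$ is reduced, and the coefficients are nonpositive by \eqref{eq:rule1} and (ii). So all coefficients vanish. These equations determine $x_N, \ldots, x_1$ successively as linear functions of $\lambda$.

(2) By (ii), any element of $\B(\lambda)$ is carried to $\mathbf{x}_\lambda$ by a sequence of operators $\tilde f_i$, and by \eqref{eq:rule2} no coordinate decreases on the way. A vertex $a$ of $\Delta_\bi(\lambda)$ satisfies $ma \in \B(m\lambda)$ for some $m > 0$, so $ma \le \mathbf{x}_{m\lambda} = m\mathbf{x}_\lambda$. The assertion follows by convexity.
\end{proof}

By Lemma \ref{l:lowest} (2), the sets
\[F_k = F_k(\lambda) \coloneqq \{a \in \Delta_\bi(\lambda) \mid a_l = x_l \text{ for all } l > k\}, \qquad 0 \le k \le N,\]
form a chain of faces $\{\mathbf{x}_\lambda\} = F_0 \subset F_1 \subset \cdots \subset F_N = \Delta_\bi(\lambda)$.

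\begin{lem}\label{l:strings}
Let $1 \le k \le N$ and $i = i_k$. An $i$-string of $\B(\lambda)$ that meets $F_k$ is contained in one $i$-fiber of $F_k$, and its last element lies in $F_{k-1}$.
\end{lem}

\begin{proof}
The function $\tau_l$ involves only $a_l, \ldots, a_N$. Hence Lemma \ref{l:lowest} shows that
\begin{equation}\label{eq:face}
\tau_k(a) = x_k - a_k \ge 0 \quad \text{and} \quad \tau_l(a) = 0 \ \ (l > k) \qquad \text{for all } a \in F_k.
\end{equation}
Let $a$ and $a' = a + \be_l$ be consecutive elements of an $i$-string, as in \eqref{eq:rule2}, and assume that one of them lies in $F_k$. We claim that $l \le k$, so that both lie in the same $i$-fiber of $F_k$. Suppose that $l > k$. Since $a_l < a'_l \le x_l$, the one in $F_k$ must be $a'$. Applying \eqref{eq:face} to $a'$ gives
\[\varphi_i(a) = \tau_l(a) = \tau_l(a') + 1 = 1, \qquad \tau_k(a) = \tau_k(a') + 2 \ge 2,\]
which contradicts \eqref{eq:rule1}. This proves the first assertion. The last element $a$ of the string then satisfies $0 \le x_k - a_k = \tau_k(a) \le \varphi_i(a) = 0$, so it lies in $F_{k-1}$.
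\end{proof}

For $i = i_k$ and $a \in F_k$, a \emph{mirror} of $a$ in $F_k$ is any point $a^\ast$ of the same $i$-fiber of $F_k$ such that $H_i(a^\ast) = -H_i(a)$. Since $H_i$ is affine and $F_k$ is convex, a convex combination of mirrors is a mirror of the corresponding convex combination.

\begin{cor}\label{c:mirror}
Let $1 \le k \le N$ and $i = i_k$. For every $a \in F_k$, the $i$-fiber of $F_k$ through $a$ contains a mirror of $a$ and a point of $F_{k-1}$. If $a \in \Z^N$, then both can be chosen in $\Z^N$.
\end{cor}

\begin{proof}
If $a \in \Z^N$, then the $i$-string through $a$ contains both points, by Lemma \ref{l:strings} and (i). If $a$ is a vertex of $F_k$, then for some $m > 0$ the point $ma$ lies in $mF_k(\lambda) \cap \Z^N$. This set equals $F_k(m\lambda) \cap \Z^N$ by Proposition \ref{p:FN} and Lemma \ref{l:lowest} (1), so we may apply the first case to $m\lambda$ and divide by $m$. The general case follows by taking convex combinations of vertices.
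\end{proof}

\section{Main result}

\subsection{Statement of the theorem}

We keep the notation \eqref{eq:points}.

\begin{thm}\label{t:main}
Let $\bi$ be any reduced word for $w_0$, and let $\lambda \in P_+$ be such that $\Delta_\bi(\lambda)$ is a parapolytope. Then
\begin{enumerate}
\item[{\rm (1)}] all vertices of $\Delta_\bi(\lambda)$ lie in $\Z^N$;
\item[{\rm (2)}] $D_{i_N}^{(N)} \cdots D_{i_1}^{(1)}(\mathbf{a}_\lambda)$ is well-defined;
\item[{\rm (3)}] $D_{i_N}^{(N)} \cdots D_{i_1}^{(1)}(\mathbf{a}_\lambda) = \hat\lambda - \Delta_\bi(\lambda)$.
\end{enumerate}
\end{thm}

\begin{ex}
Let $\mathfrak{g} = \mathfrak{sl}_3$, $\bi = (1, 2, 1)$ and $\lambda_j \coloneqq \langle \lambda, h_j \rangle$. By \cite[Theorem 6.1]{Nak1}, the polytope $\Delta_\bi(\lambda)$ is given by $0 \le a_1 \le \lambda_2$, $0 \le a_3 \le \lambda_1$ and $a_1 \le a_2 \le a_3 + \lambda_2$. Its $1$-fiber at $a_2 = c$ is the box $[u, v]$ with
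\[u = (0,\ c,\ \max\{0, c - \lambda_2\}), \qquad v = (\min\{c, \lambda_2\},\ c,\ \lambda_1).\]
The corner $v$ lies in the face $F_2$, on which $a_3 = \lambda_1$, and $H_1 = \lambda_1 - 2a_1 + a_2 - 2a_3$ takes opposite values at $u$ and $v$. Lemma \ref{l:corners} shows that this is the general pattern.
\end{ex}

\subsection{Proof of Theorem \ref{t:main}}

Each $F_k$ is a parapolytope, since it is obtained from $\Delta_\bi(\lambda)$ by fixing coordinates. In particular, every $i$-fiber of $F_k$, or of $F_k \cap \Z^N$, has a least and a greatest element. The fibers of $F_k \cap \Z^N$ will be used only in Section \ref{ss:consequences}.

\begin{lem}\label{l:corners}
Let $1 \le k \le N$ and $i = i_k$. Let $Y$ be an $i$-fiber of $F_k$ or of $F_k \cap \Z^N$, with least element $u$ and greatest element $v$. Then $v \in F_{k-1}$, and $u$ is the unique mirror of $v$ in $Y$.
\end{lem}

\begin{proof}
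By Corollary \ref{c:mirror}, the set $Y$ meets $F_{k-1}$, and $H_i(Y) = -H_i(Y)$. The first fact gives $v_k \ge x_k$, so $v \in F_{k-1}$ by Lemma \ref{l:lowest} (2). The function $H_i$ is strictly decreasing in each coordinate of $\R^{d_i}$. So on $Y$ it attains its minimum at $v$, and its maximum at $u$ and nowhere else. By the second fact, this maximum is $-H_i(v)$.
\end{proof}

\begin{proof}[Proof of parts {\rm (2)} and {\rm (3)}]
Put $\theta(a) \coloneqq \hat\lambda - a$. Since $\pi(\hat\lambda) = \lambda$, we have $\langle \pi(\theta(a)), h_i \rangle = H_i(a)$. Also, $\theta(F_0) = \{\mathbf{a}_\lambda\}$, and $\theta(F_{k-1})$ is a parapolytope on which the $k$-th coordinate is constant. It is therefore enough to prove that
\begin{equation}\label{eq:step}
D_{i_k}^{(k)}(\theta(F_{k-1})) = \theta(F_k) \qquad \text{for } 1 \le k \le N.
\end{equation}
Let $i = i_k$, let $[u, v]$ be an $i$-fiber of $F_k$, and put $r \coloneqq v_k - u_k \ge 0$. By Lemma \ref{l:corners} we have $v_k = x_k$, so $[u, v] \cap F_{k-1} = [u + r\be_k, v]$. All $i$-fibers of $F_{k-1}$ arise in this way. The corresponding fiber of $\theta(F_{k-1})$ is $[\theta(v), \theta(u) - r\be_k]$, and for it \eqref{eq:t} and Lemma \ref{l:corners} give
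\[t = -\tfrac{1}{2}\bigl(H_i(v) + H_i(u) - 2r\bigr) = r.\]
Hence $D_i^{(k)}$ turns this fiber into $[\theta(v), \theta(u)] = \theta([u, v])$, which proves \eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of part {\rm (1)}]
We show by induction on $k$ that the vertices of $F_k$ lie in $\Z^N$. This is clear for $k = 0$. Let $k \ge 1$, and let $a$ be a vertex of $F_k$. Then $a$ is a vertex of its $i_k$-fiber $[u, v]$. So there is a set $S$ of indices such that $a_s = u_s$ for $s \in S$, and $a_s = v_s$ for $s \notin S$.

By Lemma \ref{l:corners} and the induction hypothesis, $v$ is a convex combination $\sum_j t_j v^j$ of lattice points $v^j \in F_{k-1}$. By Corollary \ref{c:mirror}, each $v^j$ has a mirror $u^j \in \Z^N$ in $F_k$. Then $\sum_j t_j u^j$ is a mirror of $v$, so it equals $u$ by Lemma \ref{l:corners}.

Let $a^j \in \Z^N$ be the point that agrees with $u^j$ on $S$, and with $v^j$ off $S$. The points $u^j$ and $v^j$ lie in one fiber of $F_k$, which is a box, so $a^j \in F_k$. Now $a = \sum_j t_j a^j$. Since $a$ is a vertex of $F_k$, it is one of the $a^j$.
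\end{proof}

\subsection{Further consequences}\label{ss:consequences}

Replacing convex combinations by sums in the last argument proves Theorem 2. As in \cite{Fuj}, we use the inclusion
\begin{equation}\label{eq:super}
\B(\lambda) + \B(\mu) \subset \B(\lambda + \mu) \quad \text{in } \Z^N,
\end{equation}
which holds for all $\lambda, \mu \in P_+$. Indeed, by \cite[Theorem 4.1]{FN}, the set $-\B(\lambda)$ is the set of values of a fixed valuation on the functions $\sigma/\sigma_\lambda$. Here $\sigma$ runs over the nonzero sections of the line bundle attached to $\lambda$ on the flag variety, and $\sigma_\lambda$ is a lowest weight section. Multiplying sections gives \eqref{eq:super}.

\begin{thm}\label{t:sum}
Let $\lambda, \mu \in P_+$ be such that $\Delta_\bi(\lambda)$, $\Delta_\bi(\mu)$ and $\Delta_\bi(\lambda+\mu)$ are parapolytopes. Then \eqref{eq:super} is an equality, and $\Delta_\bi(\lambda+\mu) = \Delta_\bi(\lambda) + \Delta_\bi(\mu)$.
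\end{thm}

\begin{proof}
Write $L_k(\lambda) \coloneqq F_k(\lambda) \cap \Z^N$. By \eqref{eq:super} and Lemma \ref{l:lowest} (1), we have $L_k(\lambda) + L_k(\mu) \subset L_k(\lambda + \mu)$, with equality for $k = 0$. Assume equality for $k - 1$. Take $a \in L_k(\lambda + \mu)$, and let $u$ and $v$ be the least and greatest elements of its $i_k$-fiber in $L_k(\lambda + \mu)$.

By Lemma \ref{l:corners} and the induction hypothesis, $v = v' + v''$ with $v' \in L_{k-1}(\lambda)$ and $v'' \in L_{k-1}(\mu)$. Choose mirrors $u' \in L_k(\lambda)$ of $v'$ and $u'' \in L_k(\mu)$ of $v''$. Since $H_i^\lambda(y)$ is linear in the pair $(\lambda, y)$, the point $u' + u'' \in L_k(\lambda + \mu)$ is a mirror of $v$. Hence $u' + u'' = u$ by Lemma \ref{l:corners}.

Each integer $a_s$ thus lies between $u'_s + u''_s$ and $v'_s + v''_s$. So it is the sum of an integer $a'_s$ between $u'_s$ and $v'_s$, and an integer $a''_s$ between $u''_s$ and $v''_s$. The fibers of $F_k(\lambda)$ and $F_k(\mu)$ are boxes, so $a' \in L_k(\lambda)$ and $a'' \in L_k(\mu)$. This completes the induction, and the case $k = N$ is the first assertion. The second follows by taking convex hulls and using Theorem \ref{t:main} (1).
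\end{proof}

\begin{rem}
Suppose only that one face $F_m$ is a parapolytope. Then so are $F_0, \ldots, F_{m-1}$, and the proof of Theorem \ref{t:main} shows without change that $F_m$ has integral vertices and that \eqref{eq:step} holds for $k \le m$. This recovers \cite[Proposition 4.11]{Fuj}.
\end{rem}

\end{document}
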